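\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{asser}[theorem]{Assertion}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}

\begin{document}

\title[Metastability for arbitrary bounded drifts]{Metastability of
non-reversible diffusions with arbitrary bounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small random perturbations of a vector field on the
$d$-dimensional torus, assuming only that the field is bounded and
measurable. On every time scale which grows faster than all powers of
$1/\epsilon$, the diffusion lives in a family of wells and moves among
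them as a Markov chain, up to an error which vanishes uniformly in the
drift. This range is optimal: on the scale $\epsilon^{-K}$ the error is
$O(K^{-1}\log K)$, and on the circle it can be at least $c/K$. On
exponential time scales the number of wells is bounded, the error is
exponentially small with an optimal exponent, and the projected trace
process converges along subsequences. This extends the metastability
theorem of Landim and Seo from non-degenerate drifts on the circle to all
bounded drifts in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Landim and Seo \cite[Theorem 7.3]{ls} described the metastable behavior of
the diffusion
\begin{equation}\label{sde}
dX(t)\;=\;b(X(t))\,dt\;+\;\sqrt{2\epsilon}\,dW_t
\end{equation}
on the circle, for a drift of class $C^2$ with non-degenerate zeros. They
proved that the trace of the process on its deepest wells, projected and
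speeded up, converges to a finite Markov chain. Their proof uses a formula
for the stationary state and an explicit solution of the Poisson equation.
Neither is available in higher dimension. For a general drift the flow may
have infinitely many attractors, or not be defined at all, and it is not
clear what the wells should be.

We show that metastability requires no structure of the drift. The first
main result, Theorem \ref{t1}, applies to every bounded measurable drift
on $\bb T^d$. It provides wells which the process leaves without memory,
and one Markov chain which describes its law at all times larger than
$\epsilon^{-K}$, with an error $O(K^{-1}\log K)$. Proposition \ref{p1}
gives the lower bound $c/K$. Thus metastability holds uniformly over
bounded drifts on all superpolynomial time scales, and, already on the
circle, on no polynomial one.

The second main result, Theorem \ref{t2}, concerns exponential time
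scales. Let $T_n$ be the time needed to reach the best placed family of
$n$ small balls. We compare the trajectory among $n$ wells with that of a
Markov chain, in total variation, with an error of order
$(T_n/T_{n-1})^{1/2}$. The exponent $1/2$ is optimal. Exponentially small
ratios $T_n/T_{n-1}$ occur whenever $T_1$ is exponentially large, and the
convergence of the trace process follows (Corollary \ref{cor}).

Here is the idea. The process regenerates in every cube of size
$\epsilon$. Consider the mean length of a regeneration cycle, truncated at
time $t$. Either this mean becomes so large that the cube is seldom
occupied, or it is almost constant over a long range of $t$, and the cube
lies in a trap. A greedy selection among the traps produces the wells. To
pass from time averages to fixed times, we prove that the semigroup varies
slowly in time, with a constant which is polynomial in $1/\epsilon$. This
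replaces the spectral theorem of the reversible case.

We turn to earlier work. Freidlin and Wentzell \cite{fw} obtained
logarithmic asymptotics for systems with finitely many classes of limit
sets. The description through trace processes is due to Beltr\'an and
Landim \cite{bl}, and is characterized by a resolvent condition in
\cite{lms}. It has been established for diffusions whose stationary state
is the Gibbs measure of a Morse function \cite{rs,lees,lls}, and in
dimension one \cite{lm,kl}. Without a Gibbs measure, Nectoux \cite{ne}
proved the formula of Bouchet and Reygner \cite{br} for the transition
time in a double well, when the drift has a smooth orthogonal
decomposition. The closest result to ours is that of Berglund \cite{be},
who approximates a noisy map by a finite chain, uniformly in time. He
assumes a large deviations principle, and that the limit sets are finitely
many linearly stable or unstable fixed points. Separation of hitting times
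serves as a hypothesis in \cite{begk,fmns}; here it is proved. On the other
hand, our rates are expressed through exit probabilities and mean exit
times. We do not obtain a formula of Eyring--Kramers type.

Several tools are borrowed: the splitting of \cite{an,nu}, the contour
argument for Ritt operators \cite{ly,nz}, and the comparison of a waiting
time with its equilibrium law \cite{pr}. The search for a range of slow
growth resembles the ball-growing argument for graphs \cite{aw}.

Sections \ref{s2} and \ref{s3} contain the model and the results. Section
\ref{s4} gathers estimates on the semigroup, and Section \ref{s5}
constructs the chain. The two theorems are proved in Sections \ref{s6} and
\ref{s7}, and the lower bounds in Section \ref{s8}.

\section{The model}\label{s2}

\noindent{\bf \ref{s2}.1. The diffusion process.} Let
$\bb T^d=\bb R^d/\bb Z^d$ and $0<\epsilon\le1/10$. A \emph{drift} is a
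Borel map $b:\bb T^d\to\bb R^d$ with $|b|\le1$. Any other bound reduces to
this one by a linear change of time. The drift may depend on $\epsilon$.
By Girsanov's theorem, \eqref{sde} defines a strong Markov process. Denote
its law by $\bb P_x$, its semigroup by $P_t$, and its stationary state,
which is unique by Lemma \ref{ldens}, by $\mu$.

For a signed measure, $\|\nu\|=\sup_{|f|\le1}|\nu(f)|$. Kernels carry the
operator norm on bounded Borel functions. The positive constants $c$, $C$,
and those implicit in $O(\cdot)$, depend only on $d$ and may change from
line to line.

\smallskip\noindent{\bf \ref{s2}.2. Hitting times.} Let $\tau_D$ be the
hitting time of a set $D$. Let $B(x)$ be the closed ball of center $x$ and
radius $\epsilon$, and $\beta_x$ the uniform probability on it. For a
nonempty compact set $A$, put $B(A)=\bigcup_{x\in A}B(x)$ and
\[
T(A)\;=\;1+\sup_z\bb E_z[\tau_{B(A)}]\;,\qquad
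T_n\;=\;\inf_{1\le|A|\le n}T(A)\;.
\]

\noindent{\bf \ref{s2}.3. Wells and reduced chains.} Consider disjoint
closed sets $\ms E_1,\dots,\ms E_n$ of positive measure, called
\emph{wells}, with union $\ms E$. Put $\mu_i=\mu(\,\cdot\,|\ms E_i)$. Let
$\sigma_i$ be the hitting time of $\ms E\setminus\ms E_i$, let $J_i$ be
the index of the well reached at that time, and let
\[
U_i\;=\;\int_0^{\sigma_i}\chi_{\ms E_i}(X(s))\,ds\;.
\]
For a process started in $\ms E$, let $\xi(t)$ be the index of the last
well visited up to time $t$. The projected trace process is
$\bs x(t)=\xi(S_{\ms E}(t))$, where $S_{\ms E}$ is the right-continuous
inverse of the time spent in $\ms E$. Thus $U_i$ is the holding time of
$\bs x$ at $i$.

For a continuous-time Markov chain on $\{1,\dots,n\}$, we write
$\lambda(i)$ for the holding rates, $p(i,j)$ for the jump probabilities,
$Q_t$ for the semigroup and $\pi$ for the stationary state. We say that
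the wells and the chain \emph{reduce the diffusion from time $\theta$ on,
with error $\delta$}, if
\begin{equation}\label{red}
\Big\|P_t(x,\cdot)-\sum_jQ_t(i,j)\,\mu_j\Big\|\;\le\;\delta
\quad\text{and}\quad P_t(z,\ms E^c)\;\le\;\delta
\end{equation}
for all $t\ge\theta$, $1\le i\le n$, $x\in\ms E_i$ and $z\in\bb T^d$.

\section{Main results}\label{s3}

\noindent{\bf \ref{s3}.1. Superpolynomial time scales.}

\begin{theorem}\label{t1}
There is a constant $C=C(d)$ with the following property. Let
$0<\epsilon\le\delta\le1/10$ and
\[
\theta\;=\;\epsilon^{-C\delta^{-1}\log(1/\delta)}\;.
\]
For every drift there exist points $a_i$, wells $\ms E_i\supset B(a_i)$,
times $t_i\le\theta$ and $\gamma_i\ge t_i/\delta$, $1\le i\le n$, and an
irreducible Markov chain, such that for all $i$ and $x\in\ms E_i$:
\begin{enumerate}
\item (Attraction) $\bb P_x[\tau_{B(a_i)}\le t_i<\sigma_i]\ge1-\delta$.
\item (Loss of memory) If $|\varphi(u,j)|\le1$ and $\varphi$ is
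$1$-Lipschitz in $u$, then
\[
\Big|\,\bb E_x\big[\varphi(U_i/\gamma_i,J_i)\big]
-\sum_jp(i,j)\int_0^\infty\varphi(u,j)\,e^{-u}\,du\,\Big|\;\le\;\delta\;.
\]
\item (Reduction) The wells and the chain reduce the diffusion from time
$\theta$ on, with error $\delta$. Moreover,
$\sum_jQ_t(i,j)\,|\gamma_j\lambda(j)-1|\le\delta$ for $t\ge\theta$.
\end{enumerate}
If $n=1$, the statements which involve $\gamma_i$ are void.
\end{theorem}

If $\theta_\epsilon$ grows faster than every power of $1/\epsilon$, we may
let $\delta\to0$ so slowly that $\theta\le\theta_\epsilon$. The number of
wells may then diverge, and the wells need not share a common scale. Note
that (2) concerns one jump, while (3) holds however many jumps have
occurred.

\begin{proposition}\label{p1}
Let $d=1$. There is $c>0$ such that, for every $K\ge1$ and all small
enough $\epsilon$, there is a gradient drift for which no wells and no
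chain satisfy the conclusions of Theorem \ref{t1} with
$\theta=\epsilon^{-K}$ and $\delta=c/K$.
\end{proposition}

We leave open the factor $\log K$ between the two bounds.

\smallskip\noindent{\bf \ref{s3}.2. Exponential time scales.} For
$A=\{a_1,\dots,a_n\}$, let $A^{i,x}$ be the set obtained by replacing
$a_i$ by $x$. The wells will consist of the points which are good
substitutes for $a_i$:
\[
\ms W_i(s)\;=\;\{x: T(A^{i,x})\le s\}\;.
\]

\begin{theorem}\label{t2}
There is a constant $C=C(d)$ with the following property. Fix a drift, a
set $A$ of $n\ge2$ points, numbers $0<s_-\le s_+$, and closed sets
$\ms W_i(s_-)\subset\ms E_i\subset\ms W_i(s_+)$. Assume that
\[
\delta\;:=\;\frac{T(A)}{s_-}+\frac{s_+}{T_{n-1}}\;\le\;\epsilon^C\;.
\]
Then the sets $\ms E_i$ are disjoint, and there is an irreducible Markov
chain such that for all $i$ and $x\in\ms E_i$:
\begin{enumerate}
\item (Rates) $(Cn^2)^{-1}\le T_{n-1}\max_j\lambda(j)\le C$, and
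\[
\big|\lambda(i)\,\bb E_x[\sigma_i]-1\big|
+\sum_j\big|p(i,j)-\bb P_x[J_i=j]\big|\;\le\;C\delta\;.
\]
\item (Trajectories) On every interval $[0,t]$, the law of $\xi$ under
$\bb P_x$ and the law of the chain started at $i$ are at distance at most
$C\delta\,(1+t/T_{n-1})$ in total variation.
\item (Reduction) The wells and the chain reduce the diffusion from time
$s_-$ on, with error $\epsilon^{-C}\delta$.
\item (Stationary state) $|\mu(\ms E_i)/\pi(i)-1|\le\epsilon^{-C}\delta$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lhit}, the closure of $\ms W_i(s)$ lies in $\ms W_i(Cs)$.
Choosing $T(A)\le2T_n$ and $s_-=(T_nT_{n-1})^{1/2}$, one can therefore
always achieve $\delta\le C(T_n/T_{n-1})^{1/2}$.

\begin{corollary}\label{cor}
Consider any family of drifts $b_\epsilon$. Every sequence $\epsilon\to0$
has a subsequence along which $H(A)=\lim\epsilon\log T(A)$ exists for all
nonempty finite sets $A$. The depths $H_n=\min_{1\le|A|\le n}H(A)$ satisfy
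$0\le H_n\le Cn^{-1/d}$.

Suppose that $H_n<h<H_{n-1}$, let $A$ attain $H_n$, and put
\[
\ms E_i\;=\;\{x:H(A^{i,x})\le h\}\;.
\]
Theorem \ref{t2} applies to these sets, which do not depend on $\epsilon$,
with
\[
\epsilon\log s_\pm\to h\;,\qquad
\epsilon\log\delta\to-\min\{h-H_n,\,H_{n-1}-h\}\;.
\]
Let $\theta_\epsilon=1/\max_j\lambda(j)$. Then
$\epsilon\log\theta_\epsilon\to H_{n-1}$. Along a further subsequence, for
all $i$ and all starting points in $\ms E_i$, the process
$\bs x(\theta_\epsilon\,\cdot)$ converges in the Skorohod topology to a
Markov chain started at $i$. Its rates are the limits of
$\theta_\epsilon\lambda(j)p(j,k)$, and are not all zero. The time spent
outside the wells is negligible on the scale $\theta_\epsilon$.
\end{corollary}

No exponential scale $e^{r/\epsilon}$ is left out. Since $H_n\to0$, either
$H_n<r\le H_{n-1}$ for some $n\le1+(C/r)^d$, or $r>H_1$. In the latter
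case the process is in equilibrium, by Proposition \ref{pred} with
$|A|=1$. We show in Section \ref{s8} that the order $n^{-1/d}$, and the
exponent $(H_{n-1}-H_n)/2$ obtained for the best $h$, cannot be improved.

\smallskip\noindent{\bf \ref{s3}.3. The circle.} Fix a drift on $\bb T$,
and let $S(x)=-\int_0^xb$ and $I(x,y)=\int_x^ye^{S/\epsilon}$. The Green
function of an interval $(u,v)$ is
\[
\epsilon^{-1}e^{-S(y)/\epsilon}\,I(u,x\wedge y)\,I(x\vee y,v)/I(u,v)\;.
\]
By Laplace's principle, $H(A)$ exists without passing to a subsequence,
and
\[
H(A)\;=\;\max_y\Big\{\min\Big(\max_{[y^-,y]}S\,,\,\max_{[y,y^+]}S\Big)
-S(y)\Big\}\;,
\]
where $y^-\le y\le y^+$ are the points of $A+\bb Z$ nearest to $y$.

In the setting of \cite[Theorem 7.3]{ls}, let $n\ge2$ be the number of
valleys of maximal depth $H$. The formula shows that $H(A)\le H$, with
strict inequality exactly when $A$ meets each of these open valleys. Hence
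$H_n<H_{n-1}=H$. For $h$ close to $H$, our wells lie in these valleys and
contain the wells of \cite{ls}. The latter carry asymptotically all the
mass of $\mu_i$, so that by \eqref{red} the two traces have the same
limit. The quantities in Theorem \ref{t2}(1) are then explicit integrals,
whose asymptotics are the rates found in \cite{ls}.

\section{Hitting times and regularity in time}\label{s4}

\noindent{\bf \ref{s4}.1. Local estimates.}

\begin{lemma}\label{ldens}
If $t\ge\epsilon$ and $|x-y|\le t$, then
$P_t(x,\cdot)\ge e^{-Ct/\epsilon}\beta_y$.
\end{lemma}

\begin{proof}
Work in $\bb R^d$. The Girsanov density with respect to the driftless
process is
$\exp\{(2\epsilon)^{-1}\int b\cdot dX-(4\epsilon)^{-1}\int|b|^2ds\}$.
Under the driftless bridge from $x$ to $z$,
\[
\Big|E\int_0^tb\cdot dX\Big|\;\le\;\int_0^t\frac{E|z-X(s)|}{t-s}\,ds
\;\le\;|z-x|+2\sqrt{2d\epsilon t}\;.
\]
By Jensen's inequality, the transition density at almost every $z$ is at
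least
\[
(4\pi\epsilon t)^{-d/2}
\exp\Big\{-\frac{(|z-x|+t)^2}{4\epsilon t}-\sqrt{2dt/\epsilon}\Big\}\;.
\]
It remains to note that $|z-x|\le2t$ on $B(y)$.
\end{proof}

Fix $\alpha=\alpha(d)\in(0,e^{-4}]$ such that
\begin{equation}\label{min}
P_t(x,\cdot)\;\ge\;\alpha\,\beta_y\qquad
\text{for }x\in B(y)\,,\ \epsilon\le t\le4\epsilon\;.
\end{equation}

\begin{lemma}\label{lhit}
Suppose that, from every point of $B(A)$, the set $B(A')$ is reached with
probability at least $q$ by time $t$, or by an independent exponential
time of mean $t$. Then
\begin{equation}\label{restart}
T(A')\;\le\;(T(A)+t)/q\;.
\end{equation}
If every point of $A$ is within distance $r$ of $A'$, then
$T(A')\le Ce^{Cr/\epsilon}\,T(A)$. In particular,
$T_n\le C\exp\{Cn^{-1/d}/\epsilon\}$.
\end{lemma}

\begin{proof}
A trial consists in reaching $B(A)$ and waiting for the allotted time. Its
mean duration is at most $T(A)-1+t$, and it succeeds with conditional
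probability at least $q$. This proves \eqref{restart}. For the second
claim, use Lemma \ref{ldens} with $t=r+\epsilon$. For the third, take
$A=\bb T^d$ and let $A'$ be a grid.
\end{proof}

Rescaling space and time by $\epsilon$ turns the generator into
$\Delta+b\cdot\nabla$, with $|b|\le1$. The parabolic Harnack inequality
\cite{as} therefore gives
\begin{equation}\label{ph}
P_t(x,\cdot)\;\le\;C\,P_{3\epsilon}(y,\cdot)\qquad
\text{for }|x-y|\le2\epsilon\,,\ \epsilon\le t\le2\epsilon\;.
\end{equation}
For a finite set $A$ and $t\ge1$, the function
$u(z)=\bb E_z[\exp\{-\tau_{B(A)}/t\}]$ is continuous, and solves
$\epsilon\Delta u+b\cdot\nabla u=u/t$ outside $B(A)$. For every $x$,
\begin{equation}\label{eh}
\sup_{B(x)}u\;\le\;C\inf_{B(x)}u\;.
\end{equation}
If $x$ is at distance more than $3\epsilon$ from $A$, this is the elliptic
Harnack inequality \cite[Section 8.8]{gt}. Otherwise $u\ge c$ on $B(x)$,
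by Lemma \ref{ldens}.

\smallskip\noindent{\bf \ref{s4}.2. Regularity in time.} The next lemma
says that a process which regenerates in $N$ cells cannot serve as a clock
whose precision is more than polynomial in $N$.

\begin{lemma}\label{lritt}
Let $P_t$ be a Markov semigroup on a measurable space partitioned into $N$
cells. Suppose that there are probabilities $\beta_l$ such that
$P_t(x,\cdot)\ge\alpha\beta_l$ for $x$ in the $l$-th cell and
$\epsilon\le t\le4\epsilon$. Then
\[
\|P_{t+s}-P_t\|\;\le\;CN^4\,\frac{s\vee1}{t}\;,\qquad t>0\,,\ s\ge0\;.
\]
\end{lemma}

\begin{proof}
Fix $h\in[\epsilon,2\epsilon]$. Put $P=P_h$ and $z=e^{i\omega}$, with
$0<|\omega|\le\pi$. Let $u$ be a complex function with $\sup|u|=1$ and
$\sup|Pu-zu|\le\eta|\omega|$, where $0<\eta<1$. We claim that
$\eta\ge c/N^2$.

After multiplying $u$ by a number of modulus one, we can find $x$ with
$u(x)\in[1-\eta,1]$. The functions $v_k=1-\mathrm{Re}\,(z^{-k}u)$ are
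nonnegative, and
\[
P^kv_k(x)\;\le\;\eta\,(1+k|\omega|)\;\le\;8\eta
\qquad\text{for }1\le k\le2\pi/|\omega|\;.
\]
On the other hand, $P^kv_k(x)\ge\alpha\min_l\beta_l(v_k)$ and
$|\beta_l(u)-z^k|^2\le2\beta_l(v_k)$. Thus each of these powers $z^k$ lies
within $r=4(\eta/\alpha)^{1/2}$ of one of the $N$ numbers $\beta_l(u)$.
For $k=1$ and $k=2$ we may take for $l$ the cell of $x$.

If $|\omega|\ge1/N$, it follows that $2r\ge|z-z^2|\ge2/(\pi N)$.
Otherwise, choose an integer $q$ with $1/N\le q|\omega|\le2/N$. The $N+1$
points $z^{1+jq}$, $0\le j\le N$, are at mutual distance at least
$2/(\pi N)$, and two of them are within $r$ of the same number. Again
$2r\ge2/(\pi N)$, and the claim follows.

A point of the spectrum on the unit circle is an approximate eigenvalue.
Hence $\|(z-P)^{-1}\|\le M/|\omega|$, with $M=CN^2\ge\pi$. By a Neumann
series, $\|(\rho z-P)^{-1}\|\le2M/|\omega|$ if $|\rho-1|\le|\omega|/2M$.
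This norm is also at most $1/(\rho-1)$ for $\rho>1$. Therefore
$\|(w-1)(w-P)^{-1}\|\le CM$ for all $w\ne1$ on or outside the curve
$w(\omega)=(1-|\omega|/2M)\,e^{i\omega}$. Apply Cauchy's formula on this
curve, avoiding the point $1$ by a small arc whose contribution vanishes
in the limit:
\[
\|P^{k+1}-P^k\|\;\le\;CM\int_{-\pi}^{\pi}e^{-k|\omega|/2M}\,d\omega
\;\le\;\frac{CM^2}{k}\;.
\]
Every $s\ge\epsilon$ is a multiple of some $h\in[\epsilon,2\epsilon]$.
Summing over the steps gives $\|P_{t+s}-P_t\|\le CM^2s/t$, a bound which
is trivial for $t<h$. If $s<\epsilon$, compare both kernels with
$P_{t+s+\epsilon}$.
\end{proof}

\section{The reduced chain}\label{s5}

In this section we associate a chain to any set of grid points. No
metastability is assumed.

\smallskip\noindent{\bf \ref{s5}.1. Regeneration.} Partition $\bb T^d$
into $N\le C\epsilon^{-d}$ congruent cubes $\ms C_a$ of diameter between
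$\epsilon/2$ and $\epsilon$, indexed by their centers $a\in\bb G$. If
$X(k\epsilon)\in\ms C_a$, place a \emph{mark of type $a$} at time
$(k+1)\epsilon$ with probability
\[
\alpha\,\frac{d\beta_a}{dP_\epsilon(X(k\epsilon),\cdot)}
\big(X((k+1)\epsilon)\big)\;,
\]
using independent coins. This is possible by \eqref{min}. The diffusion
remains strongly Markov in the filtration which includes the past marks.

Denote by $\bb P^a$ the law of the marked process started from $\beta_a$.
Given the times and types of the marks up to a mark of type $a$, the
position at that mark has law $\beta_a$, and the future has law $\bb P^a$.
By \eqref{min}, a visit to $B(a)$ is followed within time $3\epsilon$ by a
mark of type $a$, with conditional probability at least $c$. The stretches
between consecutive marks of type $a$ are called \emph{$a$-cycles}. Under
$\bb P^a$ a cycle starts at time $0$, and we denote its length by $\zeta$.

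Fix a nonempty set $A\subset\bb G$ and write $T=T(A)$. An \emph{$A$-mark}
is a mark whose type is in $A$. From any stopping time, the wait for the
next $A$-mark has conditional mean at most $CT$. Let $\varsigma\ge\epsilon$
be the time of the first $A$-mark. Let $h(z,\cdot)$ and $q(a,\cdot)$ be the
laws of its type under $\bb P_z$ and $\bb P^a$, respectively. Put
\[
\ell_a=\bb E^a[\varsigma]\;,\qquad
\nu_a(f)=\frac1{\ell_a}\,\bb E^a\int_0^\varsigma f(X(s))\,ds\;,\qquad
q_a=1-q(a,a)\;.
\]
The \emph{reduced chain} jumps from $a$ to $a'\ne a$ at rate
$q(a,a')/\ell_a$, so that $\lambda(a)=q_a/\ell_a$. It is irreducible
because marks of all types recur. Since $\lambda(a)\le1/\epsilon$, Lemma
\ref{lritt} applies to it, with singletons as cells. Thus, with
$\Lambda=CN^4\ge1$,
\begin{equation}\label{shift}
\|P_{t+s}-P_t\|+\|Q_{t+s}-Q_t\|\;\le\;\Lambda\,(s\vee1)/t\;.
\end{equation}

The measure $\mu$ is the normalized occupation measure of an $a$-cycle.
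The mean length of such a cycle is $\ell_a/\pi(a)$, because
$\pi(\cdot)/\ell_\cdot$ is invariant for $q$. Splitting the cycle at time
$\varsigma$, we get
\begin{equation}\label{cycle}
\frac{\mu(f)}{\pi(a)}\;=\;\nu_a(f)
+\frac1{\ell_a}\,\bb E^a\int_\varsigma^\zeta f(X(s))\,ds\;,\qquad
\bb P^a[\varsigma<\zeta]=q_a\;.
\end{equation}

\noindent{\bf \ref{s5}.2. Comparison at all times.}

\begin{proposition}\label{pred}
For all $z$ and $t\ge3T$,
\[
\Big\|P_t(z,\cdot)-\sum_{a,a'\in A}h(z,a)\,Q_t(a,a')\,\nu_{a'}\Big\|
\;\le\;C\Lambda\,(\log t)^2\sqrt{T/t}\;.
\]
\end{proposition}

We first compare time averages. Let $Z(s)$ be the type of the last
$A$-mark up to time $s$, defined arbitrarily before the first one.

\begin{asser}\label{aavg}
Let $|f|\le1$ on $A\times\bb T^d$, and put $F(a)=\nu_a(f(a,\cdot))$. For
$t\ge T$,
\[
\Big|\,\bb E_z\int_0^tf(Z(s),X(s))\,ds
-\sum_ah(z,a)\int_0^tQ_sF(a)\,ds\,\Big|\;\le\;C\sqrt{tT}\;.
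\]
\end{asser}

\begin{proof}
Let $S_0<S_1<\cdots$ be the times of the $A$-marks and $Z_k$ their types.
Put $S'_k=\sum_{l<k}\ell_{Z_l}\mf e_l$, with independent mean-one
exponential variables $\mf e_l$. The process $\bs X$ equal to $Z_k$ on
$[S_k',S'_{k+1})$ is the reduced chain with initial law $h(z,\cdot)$. Let
$\kappa=\min\{k:S_k>t\}$. Conditioning on the marks up to $S_k$,
\[
\bb E_z\int_{S_0}^{S_\kappa}f(Z(s),X(s))\,ds
\;=\;\bb E_z\sum_{k<\kappa}\ell_{Z_k}F(Z_k)
\;=\;\bb E_z\int_0^{S'_\kappa}F(\bs X(s))\,ds\;.
\]
Both $S_0$ and $S_\kappa-t$ have mean at most $CT$. Moreover,
\[
\bb E^a[\varsigma^2]\;=\;2\,\bb E^a\int_0^\varsigma(\varsigma-s)\,ds
\;\le\;CT\ell_a\;.
\]
The increments of the martingale $S_k-S_0-S_k'$ thus have conditional
variance at most $CT\ell_{Z_k}$. Hence its second moment at the bounded
time $\kappa$ is at most $CT\,\bb E_z[S_\kappa]\le CTt$. It follows that
$\bb E_z|S'_\kappa-t|\le C\sqrt{tT}$, which proves the assertion.
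\end{proof}

\begin{proof}[Proof of Proposition \ref{pred}]
Let $\phi(t)$ be the integral of a function $|f|\le1$ against the signed
measure in the statement, and let $\Phi(t)=\int_0^t\phi$. Fix $t\ge3T$ and
$k=\lceil\log t\rceil$. Put $\Psi(s)=E\,\Phi(s+V_1+\dots+V_k)$, where the
$V_l$ are independent and uniform on $[0,1]$. Then $\Psi^{(k)}$ is
Lipschitz, and its derivative is the $k$-th finite difference of $\phi$,
with step one. Since $(P_1-I)^kP_s=[(P_1-I)P_{s/k}]^k$, and likewise for
$Q$, \eqref{shift} gives
\[
|\Psi^{(k+1)}(s)|\;\le\;2\,(k\Lambda/t)^k\;,\qquad s\ge t\;.
\]
Let $r=t/(10\Lambda)$. On $[t,t+r]$, the function $\Psi$ differs from its
Taylor polynomial of degree $k$ at $t$ by at most $2r(e/10)^k\le1$. By
Assertion \ref{aavg}, this polynomial is bounded there by $C\sqrt{tT}$.
Markov's inequality for the derivative of a polynomial yields
$|\Psi'(t)|\le Ck^2\sqrt{tT}/r$. Finally,
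$|\Psi'(t)-\phi(t)|\le\Lambda k/t$ by \eqref{shift}.
\end{proof}

\section{Traps and wells}\label{s6}

We prove Theorem \ref{t1}. Let $\eta>0$ be smaller than a constant which
depends on $d$. We obtain its conclusions with errors $O(\eta)$ and with
$\theta=\theta_*^{20}$, where
\[
\theta_*=\eta^{-2k_*}\;,\qquad
k_*=\Big\lceil\frac1\eta\log\frac{2N}{\epsilon\eta}\Big\rceil\;.
\]
The choice $\eta=\delta/C$ then gives the theorem, because
$\delta\ge\epsilon$. Note that $\theta_*\ge N/\eta$.

\smallskip\noindent{\bf \ref{s6}.1. Traps.} For $a\in\bb G$, consider the
truncated mean length of a cycle,
\[
m_a(t)\;=\;\bb E^a\int_0^\zeta e^{-s/t}\,ds
\;=\;t\,\bb E^a[1-e^{-\zeta/t}]\;.
\]
It increases with $t$, and $m_a(1)\ge\epsilon/2$. If $R_0<R_1<\cdots$ are
the starting times of the $a$-cycles, then for any initial law
\begin{equation}\label{count}
\bb E\sum_ke^{-R_k/t}\le\frac t{m_a(t)}\;,\qquad
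\bb E\,\#\{k:R_k\le r\}\le\frac{Cr}{m_a(t)}\quad\text{for }r\ge t\;.
\end{equation}
The first bound is a geometric series. The second follows by applying the
first one to successive intervals of length $t$.

Call $a$ a \emph{trap} if, for some $t_a\in\{\eta^{-2k}:1\le k\le k_*\}$,
\begin{equation}\label{plateau}
m_a(\eta^2t_a)\;\ge\;(1-\eta)\,m_a(t_a)\;.
\end{equation}
If $a$ is not a trap, then
$m_a(\theta_*)\ge(\epsilon/2)\,e^{\eta k_*}\ge N/\eta$. A visit to
$\ms C_a$ produces a mark of type $a$ within time $3\epsilon$ with
probability at least $c$. Hence, by \eqref{count}, for all $z$ and
$r\ge\theta_*$,
\begin{equation}\label{nontrap}
\sum_{a\text{ not a trap}}\bb E_z\int_0^r\chi_{\ms C_a}(X(s))\,ds
\;\le\;C\eta\,r\;.
\end{equation}

For a trap $a$, fix $t_a$ as in \eqref{plateau}. Let
$v_a(z)=1-\bb E_z[\exp\{-\tau_{B(a)}/t_a\}]$, and define the closed sets
\[
\ms E_a=\{v_a\le\eta\}\;,\qquad\ms B_a=\{v_a\le1-c_0\}\;,\qquad
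\ms D_a=\{v_a\ge1/4\}\;.
\]
Here $c_0=1/(2C)$, where $C\ge1$ is the constant in \eqref{eh}. Thus
$\ms C_a\subset B(a)\subset\ms E_a\subset\ms B_a$. From a point of
$\ms B_a$, a mark of type $a$ occurs within time $Ct_a$ with probability
at least $c$. Consequently:
\begin{equation}\label{basin}
\parbox{0.8\textwidth}{from any stopping time, the mean time spent in
$\ms B_a$ before the next mark of type $a$ is at most $Ct_a$.}
\end{equation}

When the trap is fixed we write $t=t_a$, $m=m_a(t_a)$ and
\[
Y=1-e^{-\zeta/t}\;,\qquad V=\int_0^\zeta\chi_{\ms E_a}(X(s))\,ds\;.
\]
Then $\bb E^a[Y]=m/t$ and $m_a(t/2)=m-(t/2)\,\bb E^a[Y^2]$. By
\eqref{plateau} and the Cauchy--Schwarz inequality,
\begin{equation}\label{second}
\bb E^a[Y^2]\;\le\;2\eta\,m/t\;,\qquad m/t\;\le\;2\eta\;.
\end{equation}

\begin{asser}\label{acyc}
For a trap $a$,
\[
\bb P^a[\tau_{\ms D_a}<\zeta]\le C\eta\,\frac mt\;,\qquad
\bb E^a|V-tY|+\bb E^a\int_0^\zeta\chi_{\ms B_a\setminus\ms E_a}(X(s))\,ds
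\le C\eta\,m\;.
\]
\end{asser}

\begin{proof}
If $\{v_a\ge\rho\}$ is reached before time $\zeta$, the conditional mean
of $Y$ at that moment is at least $\rho$, because $X(\zeta)\in B(a)$. By
\eqref{second}, this event has probability at most $2\eta m/(t\rho^2)$.
The choice $\rho=1/4$ gives the first bound.

Replacing $e^{-s/t}$ by $e^{-s/(\eta^2t)}$ in the next integral costs at
most $\eta m$, by \eqref{plateau}. The choice $\rho=\eta$ therefore gives
\[
\bb E^a\int_0^\zeta e^{-s/t}\chi_{\ms E_a^c}(X(s))\,ds
\;\le\;\eta m+\eta^2t\,\frac{2\eta m}{t\eta^2}\;=\;3\eta m\;.
\]
On the other hand, splitting at time $t$ and using \eqref{basin},
\[
\bb E^a\int_0^\zeta(1-e^{-s/t})\chi_{\ms B_a}(X(s))\,ds
\;\le\;\frac1t\,\bb E^a[(\zeta\wedge t)^2]+Ct\,\bb P^a[\zeta>t]\;.
\]
The right-hand side is at most $Ct\,\bb E^a[Y^2]\le C\eta m$. Since
$tY=\int_0^\zeta e^{-s/t}ds$, these two estimates give the second bound.
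\end{proof}

\begin{asser}\label{aatt}
From a stopping time at which $X\in\ms E_a$, a mark of type $a$ occurs
before $\ms D_a$ is reached, with conditional probability at least
$1-C\eta$. Moreover, $\bb E_x[\exp\{-\tau_{\ms D_a}/t_a\}]\le C\eta$ for
$x\in\ms E_a$.
\end{asser}

\begin{proof}
Let $w$ be the wait for the next mark of type $a$. We show that
$1-e^{-w/t}$ has conditional mean at most $C\eta$. The function
$1-e^{-w/t}$ is subadditive, so we may treat three stages separately.

First reach $B(a)$, which contributes at most $\eta$. Then wait for the
first multiple of $\epsilon$ which is at least $\epsilon$ later. This
contributes at most $2\epsilon/t\le\eta$, and by \eqref{ph} the law of the
position is now dominated by $C\beta_aP_{3\epsilon}$. Finally, wait for a
mark of type $a$. Under $\bb P^a$, the wait from time $3\epsilon$ is at
most the length of one of the first four cycles. This stage therefore
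contributes at most $Cm/t\le C\eta$.

If $\ms D_a$ is reached before the mark, the conditional mean of
$1-e^{-w/t}$ at that moment is at least $1/4$. This proves the first
claim. For the second, add to the probability of this event the
discounted probabilities of reaching $\ms D_a$ during each $a$-cycle. By
\eqref{count} and Assertion \ref{acyc}, their sum is at most $C\eta$.
\end{proof}

\noindent{\bf \ref{s6}.2. Selection of the wells.}

\begin{asser}\label{asel}
There is a set $A$ of traps such that the cube of every trap is contained
in $\bigcup_{a\in A}\ms B_a$, and $\ms E_{a'}\subset\ms D_a$ for all
distinct $a,a'\in A$.
\end{asser}

\begin{proof}
Examine the traps in order of non-increasing $t_a$. Accept $a'$ if
$v_a\ge1/2$ on $B(a')$ for every $a$ accepted before. If $a'$ is rejected,
then $1-v_a>1/2$ at some point of $B(a')$, for some accepted $a$. By
\eqref{eh}, $B(a')\subset\ms B_a$. This proves the first property.

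Suppose that $a$ is accepted before $a'$, so that $t_{a'}\le t_a$ and
$B(a')\subset\ms D_a$. By Assertion \ref{aatt}, $1-v_{a'}\le C\eta\le1/2$
on $\ms E_a$. Hence $\ms E_a\subset\ms D_{a'}$. In particular
$v_{a'}\ge1/2$ on $B(a)$, so that for $z\in\ms E_{a'}$,
\[
\bb P_z[\tau_{B(a)}<\tau_{B(a')}]\;\le\;2v_{a'}(z)\;\le\;2\eta\;.
\]
Since $v_a\ge1/2$ on $B(a')$, we get $v_a(z)\ge(1-2\eta)/2\ge1/4$.
\end{proof}

The sets $\ms E_a$, $a\in A$, are disjoint, and $A$ is nonempty by
\eqref{nontrap}. These sets are the wells, and the chain is the one
associated to $A$ in Section \ref{s5}. For $x\in\ms E_a$, we have
$\bb P_x[\tau_{B(a)}>t_a]\le2v_a(x)\le2\eta$, while
$\bb P_x[\sigma_a\le t_a]\le C\eta$ by Assertion \ref{aatt}. This proves
part (1) of the theorem.

An $A$-mark of type other than $a$ takes place in $\ms D_a$. Hence, by
Assertion \ref{acyc},
\begin{equation}\label{qa}
q_a\;\le\;C\eta\,m/t\;.
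\end{equation}
If $|A|\ge2$, put $\gamma_a=m/q_a$, so that $t_a\le C\eta\gamma_a$.

\smallskip\noindent{\bf \ref{s6}.3. Loss of memory.} Start from
$x\in\ms E_a$. Let $V_l$, $Y_l$ be the variables attached to the $l$-th
$a$-cycle. Let $G$ be the index of the first cycle which contains an
$A$-mark of another type, and let $J'$ be the type of the first such mark
in that cycle. Then $G$ is geometric with parameter $q_a$, and $J'$ is
independent of $G$, with law $p(a,\cdot)$.

Apply Assertion \ref{aatt} at times $0$ and $\sigma_a$. Outside an event
of probability $O(\eta)$, the first mark of type $a$ precedes $\sigma_a$,
and after $\sigma_a$ a mark of type $J_a$ occurs before any other well is
visited. In this case $J_a=J'$, and $U_a$ differs from
$\sum_{l\le G}V_l$ by two terms. One is the time spent in $\ms E_a$ before
the first cycle. The other is the time spent there during cycle $G$ after
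the mark of type $J'$. By \eqref{basin}, both have mean at most
$Ct\le C\eta\gamma_a$.

By Wald's identities, Assertion \ref{acyc}, \eqref{second} and
\eqref{qa},
\[
\bb E_x\sum_{l\le G}|V_l-tY_l|\le C\eta\gamma_a\;,\qquad
\bb E_x\Big[\Big(\sum_{l\le G}(tY_l-m)\Big)^2\Big]
\le\frac{2\eta mt}{q_a}\le C\eta^2\gamma_a^2\;.
\]
We may thus replace $(U_a/\gamma_a,J_a)$ by $(q_aG,J')$, at a cost
$O(\eta)$. Finally, $q_aG$ can be coupled with a mean-one exponential
variable at $L^1$-distance $O(q_a)=O(\eta)$. This proves part (2).

\smallskip\noindent{\bf \ref{s6}.4. Reduction.} Call a time $s$
\emph{good} if an $A$-mark has occurred by then and
$X(s)\in\ms E_{Z(s)}$, and \emph{bad} otherwise. We claim that for all $z$
and $r\ge\theta_*^2$,
\begin{equation}\label{bad}
\bb E_z\int_0^r\bs 1\{s\text{ is bad}\}\,ds\;\le\;C\eta\,r\;.
\end{equation}
By \eqref{nontrap} and Assertion \ref{asel}, it suffices to count the bad
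times spent in the sets $\ms B_a$, $a\in A$. During an $a$-cycle, such a
time is either spent in $\ms B_a\setminus\ms E_a$, or follows an $A$-mark
of another type. By Assertion \ref{acyc}, \eqref{basin} and \eqref{qa},
the mean bad time in $\ms B_a$ per cycle is at most
$C\eta m\le C\eta\,\bb E^a[V]$. Sum over the cycles which start in
$[0,r]$, and use \eqref{basin} before the first cycle and after time $r$.
The mean bad time spent in $\ms B_a$ is then at most
\[
Ct_a+C\eta\,\bb E_z\int_0^r\chi_{\ms E_a}(X(s))\,ds\;.
\]
The wells are disjoint and $\sum_at_a\le N\theta_*\le\eta r$, so
\eqref{bad} follows.

By \eqref{bad}, an $A$-mark occurs before time $\theta_*^2$ with
probability at least $1/2$. Thus $T(A)\le C\theta_*^2$. Put
$F(a)=\nu_a(\ms E_a^c)$ and $r=\theta_*^4$. Assertion \ref{aavg} and
\eqref{bad} hold as well under $\bb P^a$, with a mark of type $a$ at time
$0$. They give $r^{-1}\int_0^rQ_sF\,ds\le C\eta$ on $A$. Apply $Q_t$ and
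use \eqref{shift}, where $\Lambda\le C\theta_*^4$:
\begin{equation}\label{QF}
Q_tF\;\le\;C\eta\qquad\text{for }t\ge\theta_*^{20}\;.
\end{equation}

By \eqref{basin} and \eqref{qa}, the mean time spent in $\ms E_a$ between
$\varsigma$ and $\zeta$ is $O(\eta m)$. Hence
$\ell_a\nu_a(\ms E_a)=(1+O(\eta))\,m$. Together with \eqref{cycle} and the
identity $\gamma_a\lambda(a)=m/\ell_a$, this gives
\[
\|\nu_a-\mu_a\|\le2F(a)+C\eta\;,\qquad
|\gamma_a\lambda(a)-1|\le F(a)+C\eta\;.
\]
For $t\ge\theta_*^{20}$ the error in Proposition \ref{pred} is $O(\eta)$.
Moreover, $h(x,a)\ge1-C\eta$ on $\ms E_a$, by Assertion \ref{aatt}. Part
(3) now follows from \eqref{QF}. Theorem \ref{t1} is proved. \qed

\section{Metastability on exponential time scales}\label{s7}

We prove Theorem \ref{t2}. Write $T=T(A)$, $\Theta=T_{n-1}$ and $s=s_+$.
By Lemma \ref{lhit}, moving each $a_i$ to a nearest point of $\bb G$
changes $T(A)$ and $T(A^{i,x})$ by bounded factors. The points remain
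distinct, since otherwise $\Theta\le CT$. After changing $s_\pm$ by bounded
factors, we may thus assume that $A\subset\bb G$. We use the chain of
Section \ref{s5}, and identify $a_i$ with $i$.

The same lemma gives $B(a_i)\subset\ms W_i(CT)\subset\ms E_i$ and
$\delta\ge1/\Theta\ge e^{-C/\epsilon}$. We denote by $\bar\delta$ any
quantity of the form $\epsilon^{-C}\delta$. It is small if the constant in
the hypothesis is large enough.

\smallskip\noindent{\bf \ref{s7}.1. Escape from a well.} Put
\[
u_i^t(z)=\bb E_z\big[\exp\{-\tau_{B(A\setminus\{a_i\})}/t\}\big]\;,\qquad
u_i=u_i^s\;,\qquad\ms G_i=\{u_i<1/2\}\;.
\]
The point of the next lemma is that a well which is left quickly could be
dropped, so that $n-1$ balls would be reached faster than $T_{n-1}$
allows.

\begin{lemma}\label{lesc}
For $x\in\ms E_i$ and $t\ge s$, we have $u_i^t(x)\le Ct/\Theta$. The set
$\ms G_i$ contains $\ms E_i$ and meets no other well. For all $z$ and
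$t\ge s$,
\begin{equation}\label{esc}
\bb P_z[\sigma_i\le t]\;\le\;\bb P_z[\tau_{\ms G_i^c}\le t]
\;\le\;2e\,u_i^t(z)\;.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eh}, $u_i^t\ge c\,u_i^t(x)$ on $B(A^{i,x})$. Hence, by
\eqref{restart},
\[
\Theta\;\le\;T(A\setminus\{a_i\})\;\le\;C(s+t)/u_i^t(x)\;,
\]
which is the first claim. For $j\ne i$, Jensen's inequality gives
$u_i+u_j\ge e^{-T/s}\ge9/10$. Thus $u_i\le C\delta$ on $\ms E_i$ and
$u_i\ge1/2$ on $\ms E_j$. Finally, $u_i^t\ge1/2$ on $\ms G_i^c$, and
\eqref{esc} follows from the strong Markov property.
\end{proof}

In particular the wells are disjoint. Taking $t=c\,\Theta$, we also see
that $\bb E_x[\sigma_i]\ge c\,\Theta$ on $\ms E_i$.

\smallskip\noindent{\bf \ref{s7}.2. Local equilibrium.}

\begin{lemma}\label{lmix}
There is $t_*$, with $T\le t_*\le\epsilon^{-C}T$, such that
$\bb P_z[\tau_{B(A)}>t_*]\le\delta$ for all $z$, and the measures
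$\rho_i=\beta_{a_i}P_{t_*}$ satisfy $\rho_i(\ms E_i^c)\le\bar\delta$ and
\begin{equation}\label{mix}
\|P_{t_*}(z,\cdot)-\rho_i\|+\bb P_z[\sigma_i\le t_*]
\;\le\;C\,(u_i(z)+\delta)\;,\qquad z\in\bb T^d\;.
\end{equation}
\end{lemma}

\begin{proof}
From $z\in\ms G_i$, the set $B(A)$ is reached by time $10T$ with
probability at least $9/10$. The set $B(A\setminus\{a_i\})$ is reached by
then with probability at most $e^{10T/s}/2\le6/10$. So $B(a_i)$ is reached
by then with probability at least $3/10$.

Let $t_0=100\Lambda T$. By \eqref{min},
$P_{t_0}(z,\cdot)\ge(3\alpha/10)\,\kappa_z$, where $\kappa_z$ is a mixture
of the probabilities $\beta_{a_i}P_{t_0-r}$, $r\le11T$. By \eqref{shift},
$\|\kappa_z-\beta_{a_i}P_{t_0}\|\le1/8$. Hence, for $z,z'\in\ms G_i$, the
measures $P_{t_0}(z,\cdot)$ and $P_{t_0}(z',\cdot)$ have common mass at
least $\alpha/4$.

Put $t_*=kt_0$, with $k=\lceil C/\epsilon\rceil$ so large that
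$(1-\alpha/4)^k\le\delta$. By hypothesis, $2t_*\le s_-$. The bound on
$\tau_{B(A)}$ follows by iterating Markov's inequality. Run two chains with
kernel $P_{t_0}$, from $z$ and from $\beta_{a_i}$, coupled maximally at
each step. The probability that both stay in $\ms G_i$ and have not met
after $k$ steps is at most $\delta$. Together with \eqref{esc}, this gives
\eqref{mix}.

Let $x\notin\ms E_i$, so that $T(A^{i,x})>s_-$. From every point of
$B(A)$, the set $B(A^{i,x})$ is reached by time $t_*+\epsilon$ with
probability at least $\alpha\rho_i(B(x))$. By \eqref{restart},
$\rho_i(B(x))\le Ct_*/s_-\le\bar\delta$. It remains to cover $\ms E_i^c$
by $C\epsilon^{-d}$ such balls.
\end{proof}

\noindent{\bf \ref{s7}.3. The jumps.} By \eqref{esc} and Markov's
inequality, from a stopping time at which $X\in\ms E_j$, the next $A$-mark
comes within time $s$ and has type $j$, with conditional probability at
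least $1-C\delta$. We call this property $(*)$.

Let $\sigma'\ge\sigma_i$ be the time of the first $A$-mark of type other
than $i$. Under $\bb P^{a_i}$ its mean is $1/\lambda(i)$, by Wald's
identity, and its type has law $p(i,\cdot)$. In particular
$\lambda(i)\le C/\Theta$. From any stopping time, the mean wait for such a
mark is at most $CT+1/\lambda(i)$.

Start from $x\in\ms E_i$. By $(*)$ at time $0$, the mean of $\sigma'$ is
$(1+O(\delta))/\lambda(i)$, and the law of its type is within $C\delta$ of
$p(i,\cdot)$. By $(*)$ at time $\sigma_i$, this type is $J_i$ with
probability $1-O(\delta)$, and
$\bb E_x[\sigma'-\sigma_i]\le CT+C\delta/\lambda(i)\le C\delta/\lambda(i)$.
This proves the displayed bound in part (1).

Put $m=\bb E^{a_i}[\sigma_i]$ and
$\omega_i(f)=m^{-1}\bb E^{a_i}\int_0^{\sigma_i}f(X(r))\,dr$. Since $\nu_i$
is the normalized occupation measure up to $\sigma'$, we have also shown
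that $\|\omega_i-\nu_i\|\le C\delta$. As
$\sigma_i\le\tau_{B(A\setminus\{a_i\})}$,
\begin{equation}\label{omega}
\omega_i(u_i)\;\le\;\frac1m\,\bb E^{a_i}\int_0^{\sigma_i}
e^{-(\sigma_i-r)/s}\,dr\;\le\;\frac sm\;\le\;C\delta\;.
\end{equation}

\begin{lemma}\label{lexp}
For $x\in\ms E_i$, the law of $(\sigma_i,J_i)$ under $\bb P_x$ is within
$C\delta$ of $\lambda(i)\,e^{-\lambda(i)t}dt\otimes p(i,\cdot)$.
\end{lemma}

\begin{proof}
Let $M_z$ and $M$ be the laws of the pair under $\bb P_z$ and
$\bb P^{a_i}$. By \eqref{mix} and the Markov property at time $t_*$,
$\|M_z-M\|\le C(u_i(z)+\delta)$. It therefore suffices to consider $M$.

Let $F_j(t)=\bb P^{a_i}[\sigma_i>t,\,J_i=j]$. With initial law $\omega_i$,
the pair has density $F_j(t)/m$. By \eqref{omega}, the signed measures
$r_j(dt)=M(dt,j)-F_j(t)\,dt/m$ satisfy $\sum_j\|r_j\|\le C\delta$. Solving
$dF_j=-F_j\,dt/m-r_j$ gives
\[
F_j(t)\;=\;F_j(0)\,e^{-t/m}-\int_{(0,t]}e^{-(t-v)/m}\,r_j(dv)\;.
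\]
Hence $M$ is within $2\sum_j\|r_j\|$ of the law with density
$F_j(0)\,e^{-t/m}/m$. By part (1), we may replace $1/m$ by $\lambda(i)$
and $F_j(0)$ by $p(i,j)$.
\end{proof}

Couple $\xi$ with the chain one jump after the other, using Lemma
\ref{lexp}. The mean number of holding periods of the chain which begin
in $[0,t]$ is at most $1+Ct/\Theta$. This proves part (2).

We turn to the lower bound in part (1). Choose $A'$ with at most $n-1$
points and $T(A')\le2\Theta$. From each $a_i$, some ball $B(y_i)$,
$y_i\in A'$, is reached by time $4\Theta$ with probability at least
$1/2n$. There are $i\ne j$ with $y_i=y_j=y$. From $\beta_y$, some ball
$B(a_k)$ is reached by time $2T$ with probability at least $1/2n$. We may
assume that $k\ne i$. By \eqref{min},
$\bb P_{a_i}[\sigma_i\le7\Theta]\ge\alpha/4n^2$. As $n\le N$, Lemma
\ref{lexp} gives
\[
7\Theta\lambda(i)\;\ge\;\frac\alpha{4n^2}-C\delta\;\ge\;\frac\alpha{8n^2}\;.
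\]

\noindent{\bf \ref{s7}.4. Reduction and stationary state.} We have
$\|\omega_iP_{t_*}-\omega_i\|\le2t_*/m\le C\delta$. Hence, by \eqref{mix}
and \eqref{omega}, the measures $\rho_i$, $\omega_i$ and $\nu_i$ are within
$C\delta$ of each other. By $(*)$, the mean time spent in $\ms E_i$ before
the next mark of type $i$ is at most $Cs$. The last term in the first
identity of \eqref{cycle} thus gives to $\ms E_i$ a mass at most
$Cs\lambda(i)\le C\delta$. Since $\nu_i(\ms E_i^c)\le\bar\delta$, we obtain
part (4), and also $\|\nu_i-\mu_i\|\le\bar\delta$.

Since $P_ru_j\le e^{r/s}u_j$, \eqref{mix} shows that
$\|P_t(x,\cdot)-\rho_j\|\le C\delta$ for $x\in\ms E_j$ and
$t_*\le t\le2t_*$. Use the strong Markov property at $\tau_{B(A)}$. For
all $z$, the measure $P_t(z,\cdot)$ is within $\bar\delta$ of a mixture
$\sum_jw_j\mu_j$ when $t=2t_*$, and hence for all $t\ge2t_*$. In
particular, $P_t(z,\ms E^c)\le\bar\delta$.

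If $z\in\ms E_i$, the weights $w_j$ are within $\bar\delta$ of the law of
$\xi(t)$. For $t\le\Theta$, part (3) then follows from part (2). For
$t\ge\Theta$ it follows from Proposition \ref{pred}, because
$h(z,i)\ge1-C\delta$, $\log\Theta\le C/\epsilon$ and
$(T/\Theta)^{1/2}\le\delta$. Theorem \ref{t2} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{lhit}, the functions $\epsilon\log T(\cdot)$ are uniformly
bounded, and uniformly Lipschitz for the Hausdorff distance up to an error
$O(\epsilon)$. By the Arzel\`a--Ascoli argument, they converge uniformly,
along a subsequence, to a Lipschitz function $H$. Thus
$\epsilon\log T_n\to H_n\le Cn^{-1/d}$.

Let $r_\epsilon=\sup|\epsilon\log T-H|$. The closed sets $\ms E_i$ satisfy
the hypothesis of Theorem \ref{t2} with
$s_\pm=e^{(h\pm r_\epsilon)/\epsilon}$. By part (1) of that theorem,
$\theta_\epsilon$ is comparable to $T_{n-1}$. The rates multiplied by
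$\theta_\epsilon$ are bounded, and converge along a further subsequence. By
part (2), $\xi(\theta_\epsilon\,\cdot)$ converges to the chain with the
limiting rates.

By part (3), the mean time spent outside $\ms E$ up to time
$t\theta_\epsilon$ is $o(\theta_\epsilon)$. With probability tending to
one, this time is shorter than every holding time of $\xi$ begun before
$t\theta_\epsilon$. Then $\bs x$ visits the same states as $\xi$, in the
same order, and the jump times differ by $o(\theta_\epsilon)$. This gives
the convergence of $\bs x(\theta_\epsilon\,\cdot)$.
\end{proof}

\section{Optimality}\label{s8}

\noindent{\bf \ref{s8}.1. Proof of Proposition \ref{p1}.} Let $p$ be the
smallest odd integer with $p^2\ge20(K+1)$, and put $\eta=p^{-2}$. Split
the circle into $p$ equal arcs. Give the fraction $1-\eta$ of the mass to
the middle arc, and the fraction $\eta/(p-1)$ to each of the others. Repeat
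this within each arc, up to generation $k$, and spread the mass uniformly
on the last arcs. Call the resulting probability $\mf m$.

Two adjacent arcs of the same generation have mass ratio at least
$\eta/(p-1)$. Indeed, after their ancestries separate, both always descend
through an extreme child.

\begin{asser}\label{agap}
If $I$ and $G$ are adjacent arcs with disjoint interiors and
$|G|\ge3p^2|I|$, then $\mf m(G)\ge(\eta/6)\,\mf m(I)$.
\end{asser}

\begin{proof}
Assume that $G$ follows $I$, and let $p^{-j-1}<|I|\le p^{-j}$. If $j>k$,
consider the initial part of $G$ of length $(p-1)|I|$. Together with $I$,
it lies in two adjacent arcs of generation $k$. Comparing densities gives
$\mf m(G)\ge\eta\,\mf m(I)$.

If $j\le k$, there is an arc $\Gamma$ of generation $j$ which meets $I$
and satisfies $\mf m(I)\le2\,\mf m(\Gamma)$. Note that $|G|\ge3p^{-j+1}$.
If $\Gamma$ is a middle child, then $G$ contains $(p-3)/2$ of its
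siblings, so that $\mf m(G)\ge(\eta/3)\,\mf m(\Gamma)$. Otherwise $G$
contains the middle child of the arc which follows the parent of $\Gamma$.
This child has mass at least $(1-\eta)\,\mf m(\Gamma)$.
\end{proof}

We now build a diffusion whose stationary state, in natural scale, is
close to $\mf m$. Let $M=p^{4\eta k}$, and take the largest $k$ with
$M^4\le1/\epsilon$. Then $p^k\ge\epsilon^{-K-1}$ for small $\epsilon$.
Retain the arcs $\Gamma$ of generation $k$ with $\mf m(\Gamma)\ge1/M$.
There are at most $M$ of them. The entropy of one splitting is at most
$\eta+3\eta\log p<4\eta\log p$. By the law of large numbers, the retained
arcs have total mass $1-o(1)$ as $\epsilon\to0$.

Put $g_0=p^{-k}M^{-2}$, and define the $1$-Lipschitz function
\[
g(y)\;=\;\min_{\Gamma\text{ retained}}
\big\{g_0\,\mf m(\Gamma)^{-1/2}+\mathrm{dist}(y,\Gamma)\big\}\;.
\]
The measure $g^{-2}dy$ dominates $M^2/g_0$ times the restriction of
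$\mf m$ to the retained arcs, and the excess has mass at most $2M/g_0$.
After normalization, it is therefore within $o(1)$ of $\mf m$. Moreover,
for small $\epsilon$,
\[
L\;:=\;\int\frac{dy}{g(y)}\;\le\;M\big(M^2+2\log(1+1/g_0)\big)\;\le\;M^4\;.
\]
Let $x(y)=L^{-1}\int_0^yg^{-1}$, $S(x(y))=\epsilon\log g(y)$ and $b=-S'$.
Then $|b|\le\epsilon L\le1$. The coordinate $y$ is a natural scale for
the diffusion, and in this coordinate $\mu$ is proportional to
$g^{-2}dy$. We measure lengths in $y$. The lift $Y$ of $y(X)$ to $\bb R$
is a martingale with $d\langle Y\rangle=2\epsilon L^2g(Y)^2dt$, so that
\[
\bb E_\mu\big[|Y(\theta)-Y(0)|^2\big]
\;=\;\frac{2\epsilon L^2\theta}{\int g^{-2}dy}
\;\le\;4p^{-k}\theta\;\le\;4\epsilon\;,\qquad\theta=\epsilon^{-K}\;.
\]

Suppose that the conclusions of Theorem \ref{t1} hold with
$\delta\le\eta/24$. By \eqref{red}, $\mu(\ms E^c)\le\delta$, and
$\|P_\theta(x,\cdot)-P_\theta(x',\cdot)\|\le2\delta$ for $x$, $x'$ in the
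same well. By the last display, outside a set of $\mu$-measure $o(1)$, the
law $P_\theta(x,\cdot)$ gives mass $1-o(1)$ to an arc of length $o(1)$
around $x$. Such arcs have $\mu$-measure $o(1)$. Hence every well has
measure $o(1)$, and $n\ge3$.

By part (1) of Theorem \ref{t1}, each $\ms E_i$ lies in one connected
component of the complement of the other wells. The wells thus span
disjoint closed arcs $I_i$, whose endpoints belong to $\ms E_i$. Let
$G_i^\pm$ be the two gaps adjacent to $I_i$. The probabilities that the
next well is the one on the right, computed from the two endpoints of
$I_i$, differ by
\[
\frac{|I_i|}{|G_i^-|+|I_i|+|G_i^+|}\;\cdot
\]
By part (2), this is at most $2\delta$. So one of the two gaps has length
at least $|I_i|/(8\delta)\ge3p^2|I_i|$. Each gap is adjacent to two arcs.
By Assertion \ref{agap}, the gaps have total $\mf m$-mass at least
$(\eta/12)\sum_i\mf m(I_i)$, and hence at least $\eta/13$. This
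contradicts $\mu(\ms E^c)\le\eta/24$ for small $\epsilon$. Since
$\eta\ge c/K$, the proposition is proved. \qed

\smallskip\noindent{\bf \ref{s8}.2. The exponent $1/2$.} Let $d=1$ and
$b=-S'$, with $S(x)=(1-\cos4\pi x)/4\pi$. The minima are $0$ and $1/2$,
and the barrier is $H=1/(2\pi)$. By Subsection \ref{s3}.3, $H_1=H$ and
$H_2=0$.

Suppose that wells $\ms E_1\ni0$, $\ms E_2\ni1/2$ and a chain with rates
$O(1/T_1)$ satisfy parts (2) and (3) of Theorem \ref{t2} with
$\delta=e^{-(H/2+3\eta)/\epsilon}$, for some small $\eta>0$. The set
$\{|S-H/2|\le\eta\}$ has $\mu$-measure larger than $\epsilon^{-C}\delta$,
so it contains a point $x$ of a well. By the large deviations lower bound
\cite[Chapter 4]{fw}, the process started at $x$ reaches the bottom of the
other well within a bounded time with probability at least
$e^{-(H/2+2\eta)/\epsilon}$. By part (2), this probability is $O(\delta)$,
a contradiction.

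\smallskip\noindent{\bf \ref{s8}.3. The number of wells.} Let
$b=-\nabla S$, with
\[
S(x)\;=\;\frac1{2\pi k\sqrt d}\sum_{l=1}^d\cos(2\pi kx_l)\;.
\]
There are $k^d$ basins of attraction, each of depth $(\pi k\sqrt d)^{-1}$.
A set of fewer than $k^d$ points misses one of them. By the lower bound on
exit times \cite[Chapter 4]{fw}, $H_{k^d-1}\ge(\pi k\sqrt d)^{-1}$. The
bound $H_n\le Cn^{-1/d}$ is therefore sharp up to the constant.

\end{document}
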